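\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\arabic{section}\alph{subsection}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Res}{\operatorname{Res}}

\title[The hierarchy of equivariant Borman-Sheridan classes]{The full hierarchy of equivariant Borman-Sheridan classes, and a presentation of $S^1$-equivariant symplectic cohomology}
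\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be the complement of a fibre in an anticanonical Lefschetz fibration. For every $n$, we express $u^n$ times the $n$th equivariant Borman-Sheridan class of $E$ by a closed formula in ordinary Gromov-Witten invariants. The exponent of $u$ is optimal. This determines the hierarchy whose first two equations were conjectured by Seidel and proved by Wilkins. We also present the whole $S^1$-equivariant symplectic cohomology of $E$ by generators and relations, in terms of quantum multiplication by the fibre.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $F \to \bC P^1$ be a symplectic Lefschetz fibration whose fibre $M$ is Poincar\'e dual to $c_1(F)$, and let $E = F \setminus M$. Thimbles that meet $M$ at a single point, with multiplicity $n$, define a class $\tilde s^{(n)} \in SH^0(E)$. The first of these is the Borman-Sheridan class $s = \tilde s^{(1)}$. Every class $x \in SH^0(E)$ has a unique lift $x_{eq}$ to $S^1$-equivariant symplectic cohomology. By the localisation theorem of \cite{acf, zhao}, the map
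$$PSS_{eq}: H^*(E)[u] \longrightarrow SH^*_{eq}(E)$$
becomes an isomorphism once the equivariant variable $u$ is inverted. One can therefore ask which ordinary cohomology classes correspond to the powers $s^n$, and to the $\tilde s^{(n)}$.

Seidel conjectured the answer for $n = 1,2$ in \cite[Conjecture 3.3]{seidel}. He expected these two equations to begin an infinite hierarchy, whose form he left open \cite[Remark 3.4]{seidel}. Wilkins \cite{wilkins} proved the conjecture by lifting $S^1$-localisation from spaces of domains to moduli spaces. For general $n$, the final theorem of \cite{wilkins} states a relation for $u^n \tilde s^{(n)}_{eq}$. That relation involves further invariants $\xi^2, \dots, \xi^{n-1}$ with tangency conditions, which are not evaluated, and powers of $u$ above $u^n$, which are expected to cancel.

In this paper we determine the whole hierarchy, with no auxiliary invariants and no excess powers of $u$. We then answer the same question for all of $SH^*_{eq}(E)$.

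\subsection{Main results}

Coefficients are in the Novikov field $\bK$ over $\bR$, with variable $q$. Let $\iota: M \to F$ be the inclusion. Write $*_F^{(j)}$ for the part of the quantum product that counts spheres having intersection number $j$ with $M$, and set
$$\mu(x) = [M] \cup x, \qquad Q_j(x) = [M] *_F^{(j)} x \quad (j \ge 1).$$
Define operators $Y_n$ of degree $2n$ on $H^*(F)[u]$ by
\begin{equation}\label{eq:Y}
Y_0 = \mathrm{id}, \qquad Y_n = \frac{1}{n^2} \sum_{j=1}^n u^{2j-2}\, Y_{n-j} \circ Q_j \circ (nu + \mu).
\end{equation}
Let $I_n = n!\, u^{-n}\, Y_n(1)|_E$. This is an element of degree $0$ in $H^*(E)[u^{-1}]$, with a pole of order at most $n$. Let $g_n \in \bK$ be its component in $H^0(E)$.

\begin{theorem*}[\ref{thm:powers}]
For all $n \ge 0$,
\begin{equation}\label{eq:powers}
u^n (s^n)_{eq} = PSS_{eq}(u^n I_n).
\end{equation}
\end{theorem*}

Our main theorem treats the tangency classes. Here $[\st^n]$ extracts the coefficient of $\st^n$ from a power series.

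\begin{theorem*}[\ref{thm:main}]
For all $n \ge 1$,
\begin{equation}\label{eq:main}
u^n \tilde s^{(n)}_{eq} = PSS_{eq} \Biggl( u^n\, [\st^n] \biggl( \exp\Bigl( -n \sum_{m \ge 1} \frac{g_m}{m} \st^m \Bigr) \sum_{m \ge 0} I_m \st^m \biggr) \Biggr).
\end{equation}
\end{theorem*}

Both equations hold in $SH^{2n}_{eq}(E)$, without inverting $u$. For each $n$ there are fibrations for which $u^{n-1} \tilde s^{(n)}_{eq}$ is not in the image of $PSS_{eq}$ (Corollary \ref{cor:sharp}).

To describe the whole module, introduce symbols $\Xi_k(\alpha)$ of degree $|\alpha|$, for $k \ge 1$, depending linearly on $\alpha \in H^*(M)$. For $x \in H^*(F)$, put $\Theta_0(x) = x|_E$ and
\begin{equation}\label{eq:R1}
\Theta_k(x) = \Xi_k(x|_M) + \sum_{j=1}^k \frac{(k-1)!}{(k-j)!}\, u^{j-1}\, \Theta_{k-j}(Q_j x).
\end{equation}

\begin{theorem*}[\ref{thm:module}]
The $\bK[u]$-module $SH^*_{eq}(E)$ is generated by $H^*(E)$ and the $\Xi_k(\alpha)$, and a complete set of relations is
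\begin{equation}\label{eq:R2}
k u\, \Xi_k(\alpha) = \Theta_k(\iota_* \alpha), \qquad k \ge 1, \ \alpha \in H^*(M).
\end{equation}
\end{theorem*}

We realise $\Theta_k$ and $\Xi_k$ by thimbles whose entire intersection divisor with $M$ is prescribed, as a function of the equivariant parameter. Equations \eqref{eq:R1} and \eqref{eq:R2} are then lifts of the localisation relation $u[\bC] = [0]$, in the spirit of \cite{wilkins}. To pass from powers to tangencies, we show that $\tilde s^{(m)} \tilde s^{(n)} - \tilde s^{(m+n)}$ is a polynomial in $s$ of degree less than $\max(m,n)$. This forces the $\tilde s^{(n)}$ to be the Faber polynomials of a single power series, which we identify using a trace on $SH^*_{eq}(E)$. No gluing at a point of tangency is needed.

\begin{remark}
Since $\mu^2 = 0$, Equation \eqref{eq:Y} says that $\Lambda = \sum u^{-2n} Y_n \st^n$ solves the quantum differential equation $u \st \partial_{\st} \Lambda = \Lambda \circ (\mu + \sum \st^j Q_j)$. Thus \eqref{eq:powers} identifies $\exp(\st s/u)$ with a version of Givental's $J$-function \cite{givental}, and \eqref{eq:main} has the shape of a mirror theorem. In algebraic geometry, the same kind of change of variable governs the theta functions of a smooth anticanonical divisor, by Gr\"afnitz-Ruddat-Zaslow \cite{grz} and You \cite{you}.

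The closest Floer-theoretic work concerns ample divisors. Thimbles with tangencies were studied by Ganatra-Pomerleano \cite{gp}, and the Floer differential by Diogo-Lisi \cite{dl}. Tonkonog \cite{tonkonog} recovered quantum periods from the Borman-Sheridan class, and our trace is a simple relative of his augmentations. Pomerleano-Seidel \cite{ps1, ps2} related the quantum connection to deformed equivariant symplectic cohomology. From \cite{ps2} we take the use of divisors on the domain as parameters, and the argument for Lemma \ref{lem:escape}.
\end{remark}

\begin{remark}
For $n = 1,2$, Equation \eqref{eq:main} recovers Seidel's equations. For $n = 3$ it differs from the general formula printed in \cite[Section 5d]{wilkins}. Example \ref{ex:low} describes the difference and gives an enumerative check. Our proofs do not use the results of \cite{wilkins}.
\end{remark}

\section{Preliminaries}

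We use the standard transversality, compactness and gluing results for Floer theory in the absence of spheres of negative Chern number \cite{hs, pss, ms}, and the Borel construction as in \cite{bo}. This section records what is special to our situation. The fibration is only needed near $M$.

\begin{assumption}
$(F, \omega)$ is a closed connected symplectic manifold of dimension $2N$. The submanifold $M$ is a connected symplectic hypersurface, Poincar\'e dual to $c_1(F)$. It has a closed neighbourhood $U = M \times \{ w \in \bC : |w| \le 4\rho \}$ on which $\omega$ is the product form.
\end{assumption}

In particular $c_1(M) = 0$. The \emph{degree} of a curve is its intersection number with $M$. Gradings on $E$ come from a trivialisation of the canonical bundle with a simple pole along $M$.

\subsection{Holomorphic spheres and pseudocycles}

A set \emph{has dimension at most $d$} if it is covered by countably many smooth images of manifolds of dimension at most $d$. We represent cohomology classes by Poincar\'e dual pseudocycles \cite{zinger}, and write $\overline X$ for the closure of the image of a pseudocycle $X$.

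Fix a compatible almost complex structure $J_0$ which equals $J_M \oplus i$ on $U$. All $J_0$-spheres have nonnegative degree, and one of degree $0$ is either disjoint from $M$ or contained in it. Call a nonconstant $J_0$-sphere $C$ \emph{thin} if it has degree $0$, or if $C^{-1}(M)$ is a single point. Let $Z \subset F$ be the union of all thin spheres.

\begin{lemma}\label{lem:spheres}
For generic $J_M$ and a generic extension $J_0$, the following hold.
\begin{enumerate}
\item Nonconstant simple stable maps of genus $0$ and degree $j$, with $\nu$ nodes and two marked points, form a manifold of dimension $2N - 2 + 2j - 2\nu$. Each evaluation map $ev_1, ev_2$ is transverse to $M$.
\item $Z$ has codimension at least $2$ in $F$, and $Z \cap M$ has codimension at least $2$ in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A maximal connected union of components contained in $U$ is a simple stable map to $M$, together with a constant value of $w$. Such maps are regular for generic $J_M$, and $w$ varies freely. Every other nonconstant component has injective points outside $U$, where $J_0$ is unconstrained. On the universal moduli space of these components, evaluation at all special points is a submersion. Now argue as in \cite[Sections 3.4 and 6.2]{ms}.

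(2) The simple sphere underlying a thin sphere is thin. Simple spheres of degree $0$ sweep out dimension $2N-4$ in $F$, and $2N-6$ in $M$. Simple spheres of degree $j>0$ leave $U$. Those with a contact of order $j$ therefore form a manifold of dimension $(2N - 4 + 2j) - 2j = 2N-4$, by transversality for jets \cite[Section 6]{cm}. Each of them contributes one point to $Z \cap M$.
\end{proof}

We fix such a $J_0$. Any stable map can be replaced by a simple one with the same image and evaluations \cite[Proposition 6.1.2]{ms}, and this does not increase the degree. Hence the pairs of points joined by a nonconstant stable map of degree $j$ form a set of dimension at most $2N - 2 + 2j$. If $j \ge 1$ and we omit simple maps with smooth domain, this bound drops by $2$.

For a pseudocycle or pseudocycle bordism $X$, let $X[j]$ be the set of points joined to $\overline X$ by a nonconstant stable map of degree at most $j$. Call $X$ \emph{good} if
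\begin{equation}\label{eq:good}
\dim X[j] \le \dim X + 2j - 2 \quad \text{for all } j \ge 0.
\end{equation}
Call $X$ \emph{generic} if it is transverse to $M$, to each map $ev_1$ of Lemma \ref{lem:spheres}, and to the restrictions of $ev_1$ to $ev_1^{-1}(M)$ and $ev_2^{-1}(M)$. We ask the same of the maps covering its omega-limit-set. Generic pseudocycles are good. So are pseudocycles in general position inside $M$, because $ev_1$ is transverse to $M$. A bordism between good pseudocycles becomes good after a generic perturbation relative to its boundary.

\begin{lemma}\label{lem:Xbeta}
Let $X$ be generic and represent $x$. For a class $\beta$ of degree $j \ge 1$, let $X_\beta$ be given by $ev_2$ on the space of simple spheres in class $\beta$ with $ev_1 \in X$. Then $X_\beta$ is a good pseudocycle, and
$$\sum_{\beta \cdot M = j} q^{\omega(\beta)} [X_\beta] = \tfrac{1}{j}\, Q_j x.$$
\end{lemma}

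\begin{proof}
The bounds above show that $X_\beta$ is a pseudocycle of dimension $\dim X + 2j - 2$, and the formula is the divisor axiom. A point of $X_\beta[j']$ is joined to $\overline X$ by a reducible stable map whose degree lies between $j$ and $j + j'$. Such points have dimension at most $\dim X + 2(j+j') - 4 = \dim X_\beta + 2j' - 2$.
\end{proof}

\subsection{Symplectic cohomology}

Our surfaces $S$ are spheres with some input ends and at most one output end. The \emph{thimble} is $T = \bC$, with its output at $\infty$. On any end or cylinder we use a coordinate $z$ which tends to $\infty$ in the output direction, and put $t = -\arg(z)/2\pi$.

A \emph{datum} consists of $K \in \Omega^1(S, C^\infty(F))$ and compatible almost complex structures $J = (J_z)$. A \emph{solution} is a map $v: S \to F$ with $(dv - X_K)^{0,1} = 0$, asymptotic to orbits in $E$. We count solutions with signs and with weights $q^{\int v^*\omega}$. A datum is \emph{split} on part of $U$, with \emph{rotation form} $\eta \in \Omega^1(S)$, if there
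$$K = K^M - \pi |w|^2 \eta, \qquad J = J^M \oplus i,$$
where $(K^M, J^M)$ is a datum on $M$. All our data are split near $M$. Then $w \circ v$ satisfies a complex linear Cauchy-Riemann equation near $M$, so the intersections of $v$ with $M$ form an effective divisor $v^*M$ on $S$.

A Floer datum $(H_t\, dt, J_t)$ has \emph{slope} $a \in \bR_{>0} \setminus \bZ$ if its rotation form near $M$ is $a\, dt$. For solutions near $M$, this means that
\begin{equation}\label{eq:model}
|z|^a (w \circ v) \text{ is holomorphic.}
\end{equation}
We require all $1$-periodic orbits, including those in $M$, to be nondegenerate. The complex $CF^*(H)$ uses only orbits and cylinders in $E$, and $SH^*(E)$ is the direct limit of the groups $HF^*(H)$ as $a \to \infty$; see \cite{seidel}. On the ends of $S$, data converge exponentially to Floer data, and agree with them near $M$.

We will impose conditions $v^*M = D$, where $D$ is an effective divisor on $S$. We always take $J = J_0$ near $D$ and near marked points. If $S$ has an output, we require
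\begin{equation}\label{eq:slope}
\deg D \le a_{\mathrm{out}} - \textstyle\sum a_{\mathrm{in}}.
\end{equation}

\begin{lemma}\label{lem:escape}
Consider a Gromov-Floer limit of solutions whose divisors converge to $D$. The surface may be stretched into several pieces, each subject to \eqref{eq:slope}. If some piece has no output, assume that it is not mapped into $M$. Then no piece is mapped into $M$, and all orbits and Floer cylinders of the limit lie in $E$. At each point of a piece, the multiplicity of $D$ is that of $v^*M$ plus the degree of the bubble tree attached there.
\end{lemma}

\begin{proof}
Suppose that some pieces, cylinders or orbits lie in $M$, and take a maximal connected union of them. Cut the approximating curves along circles just outside this union. By \eqref{eq:model}, the winding number $m$ of $w \circ v$ on the outgoing circle is greater than the slope $a$ there. On each incoming circle, the winding number $m_i$ is less than the slope $a_i$. Bubbles have nonnegative degree, so the region between the circles has intersection number at least $m - \sum m_i > a - \sum a_i$ with $M$. This contradicts the sum of \eqref{eq:slope} over the pieces in the region. The other claims follow from positivity of intersections.
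\end{proof}

In particular, bubbles away from $D$ have degree $0$ and lie in $E$. For generic data they occur in codimension $2$, as usual, and we will not mention them again.

\begin{lemma}\label{lem:transv}
Let the datum on $T$ and the divisor $D$ depend on a parameter in a manifold $\mathcal P$. For generic data, solutions with $v^*M = D$ and output $\gamma$ form a manifold of dimension $|\gamma| + \dim \mathcal P$. Take finitely many distinct points of $T$, depending on the parameter, each either always or never in $D$. Then evaluation at these points, with values in $M$ or $E$ respectively, is generically transverse to any given countable family of smooth maps.
\end{lemma}

\begin{proof}
Let $k = \deg D$. The unconstrained index is $|\gamma| + 2k$. Near $D$, the function $w \circ v$ is holomorphic up to a nonvanishing factor. So $v \mapsto v^*M \in \mathrm{Sym}^k(T) \cong \bC^k$ is smooth, and its derivative depends on finite jets along $D$. We may vary $K$ freely near a point of the graph of $v$ where $v$ is close to $\gamma$. By unique continuation, the universal linearised operator remains onto when restricted to sections with finitely many vanishing jets; compare \cite[Section 6]{cm}. Hence the divisor and the evaluations can be varied independently on the universal moduli space. Apply the Sard-Smale theorem.
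\end{proof}

The same argument works for our other surfaces. The condition $v^*M = D$ is always given its complex coorientation.

\subsection{$S^1$-equivariant symplectic cohomology}

Let $S^1$ act by scalar multiplication on $S^\infty \subset \bC^\infty$ and on the coordinate $z$. This convention fixes the sign of $u$. The function $\sum_{i \ge 0} i |e_i|^2$ has critical circles $c_i$, with unstable manifolds
$$W_i = \{ e \in S^\infty : e_i \ne 0, \ e_j = 0 \text{ for } j > i \}.$$
We give $W_i/S^1 \cong \bC^i$ its complex orientation. Let $\sigma(e_0, e_1, \dots) = (0, e_0, e_1, \dots)$.

Choose Floer data of slope $a$ parametrised by $e \in S^\infty$, invariant under $\sigma$ and under the diagonal $S^1$-action. Set $CF^*_{eq}(H) = CF^*(H)[u]$. The $u^i$ term of the differential counts flowlines from $c_i$ to $c_0$ coupled to Floer cylinders, modulo $\bR \times S^1$. Taking cohomology and the direct limit gives $SH^*_{eq}(E)$. We can arrange that all orbits in $E$ have nonnegative degree (Section \ref{sec:filtration}). So completing in $u$ would change nothing, and $SH^0_{eq}(E) = SH^0(E)$.

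An \emph{equivariant datum} on $T$ is an equivariant family $(K_e, J_e)$, asymptotic on the end to the Floer data along the backward flowline from $e$. Counting pairs $(e,v)$ modulo $S^1$, with $e \in W_i$ and with $v$ asymptotic to $\gamma$, gives the coefficient of $u^i \gamma$ in a cochain. Since $S^1$ acts freely on $S^\infty$, Lemma \ref{lem:transv} applies with $\mathcal P = W_i/S^1$. For example, thimbles in $E$ with $v(0)$ on a locally finite cycle define $PSS_{eq}$.

\section{Thimbles with a prescribed divisor}\label{sec:thimbles}

\subsection{Fixed divisors}

The following observation controls bubbling at points of tangency.

\begin{lemma}\label{lem:thin}
In a limit of solutions $v_n$, suppose that a tree of $J_0$-spheres of total degree $j$ forms at $z$. Suppose that every point of $v_n^*M$ near $z$ has multiplicity at least $j$. Then every nonconstant component of the tree is thin.
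\end{lemma}

\begin{proof}
Let $C$ be a component of positive degree, and let $\nu$ be its node towards the root. Take $\zeta \in C^{-1}(M)$ with $\zeta \ne \nu$. A small disc around $\zeta$, together with anything attached at $\zeta$, has intersection number $d_\zeta > 0$ with $M$. The corresponding disc in the domain of $v_n$ therefore contains a point of $v_n^*M$, and so $d_\zeta \ge j$. On the other hand,
$$\mathrm{mult}_\nu (C^*M) + \textstyle\sum_\zeta d_\zeta \le j.$$
So there is at most one such $\zeta$, and if there is one then $C(\nu) \notin M$.
\end{proof}

For an effective divisor $D$ on $T$, let $\langle D \rangle \in CF^0(H)$ count thimbles with $v^*M = D$. By Lemma \ref{lem:thin}, bubbling at a point $z$ of $D$ forces $v(z) \in Z$. The dimension in Lemma \ref{lem:transv} does not depend on the divisor of the principal component. So by Lemma \ref{lem:spheres}(2), bubbling has codimension $2$, whether $v(z)$ lies in $E$ or in $M$. The same holds if the points of $D$ move without colliding.

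We obtain classes $\langle D \rangle \in SH^0(E)$ which depend only on the multiplicities of $D$. By definition, $\tilde s^{(n)} = \langle n[0] \rangle$. Gluing thimbles into a pair of pants gives, for distinct points $z_i$,
\begin{equation}\label{eq:product}
\langle n_1 [z_1] + \dots + n_r [z_r] \rangle = \tilde s^{(n_1)} \cdots \tilde s^{(n_r)}.
\end{equation}

\subsection{The trace}

Fix a point $y \in F \setminus (Z \cup U)$.

\begin{proposition}\label{prop:trace}
There is a graded $\bK[u]$-linear map $\Tr: SH^*_{eq}(E) \to \bK[u]$ such that
$$\Tr\bigl(PSS_{eq}(x|_E)\bigr) = x|_y \ \text{ for } x \in H^*(F), \qquad \Tr\bigl(\tilde s^{(n)}_{eq}\bigr) = 0 \ \text{ for } n \ge 1.$$
\end{proposition}

\begin{proof}
Take the surface $\bC P^1 \setminus \{0\}$, with an input at $0$. Equip it with an equivariant, $\sigma$-invariant family of data, asymptotic to the Floer data along the forward flowline from $e$. The $u^i$ term of $\Tr$ counts pairs $(e,v)$ modulo $S^1$, where $e$ lies on a flowline from $c_i$ to $c_0$, and
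$$v^*M = 0, \qquad v(\infty) = y.$$
In a limit of such solutions, a bubble tree at $\infty$ would pass through $y$. It would also lie in $Z$, since the hypothesis of Lemma \ref{lem:thin} is vacuous. So there is no such tree, and the principal component passes through $y$. Lemma \ref{lem:escape} then applies. It follows in the usual way that $\Tr$ is a chain map, compatible with continuation maps.

Now glue this surface to a thimble. The $u^i$ term of the composition counts spheres, parametrised by $\bC P^i$, with $v(\infty) = y$ and with the constraints of the thimble. Deform the data on the sphere to $(0, J_0)$. Throughout the deformation, no bubble forms at $\infty$ and the principal component is not in $M$, for the reason just given. Bubbling at $0$ has codimension $2$, as before.

For the data $(0, J_0)$ and the divisor $n[0]$, every nonconstant component of a solution, or of a limit of solutions, is thin. Since $y \notin Z$, only the constant map at $y$ can occur. If $n \ge 1$ there are therefore no solutions. If $n = 0$ the constant map is regular, and it misses a generic pseudocycle representing $x$ unless $|x| = 0$. This proves both formulae.
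\end{proof}

\subsection{Moving divisors}

A \emph{moving point} is a smooth equivariant map $\ell: S^\infty \to \{ |z| < 1 \}$, such as a small linear form. We choose collections of moving points generically. This means that on each $W_i$, the map $(\ell_1, \dots, \ell_k)$ is transverse to every subspace of $\bC^k$ defined by equations of the forms $z_j = z_{j'}$ and $z_j = 0$. Take an equivariant datum on $T$ which equals $(0, J_0)$ on the unit disc. For a good pseudocycle $X$, consider pairs $(e,v)$ satisfying one of the conditions
\begin{align}
v^*M &= [\ell_1(e)] + \dots + [\ell_k(e)], & v(0) &\in X \subset F, \label{eq:Theta}\\
v^*M &= [0] + [\ell_1(e)] + \dots + [\ell_{k-1}(e)], & v(0) &\in X \subset M. \label{eq:Xi}
\end{align}
In \eqref{eq:Xi}, the incidence condition is imposed inside $M$.

\begin{proposition}\label{prop:defined}
Counting solutions of \eqref{eq:Theta} and \eqref{eq:Xi} defines graded linear maps
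$$\Theta_k: H^*(F) \to SH^*_{eq}(E), \qquad \Xi_k: H^*(M) \to SH^*_{eq}(E),$$
independent of the data and of the moving points. Moreover $\Theta_0(x) = PSS_{eq}(x|_E)$, and $\Theta_k(1) = \Xi_k(1) = (s^k)_{eq}$ for $k \ge 1$.
\end{proposition}

\begin{proof}
Put $\epsilon = 0$ in case \eqref{eq:Theta} and $\epsilon = 1$ in case \eqref{eq:Xi}. Let $c$ be the codimension of $X$ in $F$. For the coefficient of $u^i \gamma$, put $d = |\gamma| + 2i$. The expected dimension is $\delta = d - c + 2\epsilon$. We show that, apart from the usual breaking, all degenerations lie in strata of dimension at most $\delta - 2$.

Away from $0$, a collision of moving points has codimension $2$. So does bubbling at a simple point of the divisor, by Lemmas \ref{lem:thin} and \ref{lem:spheres}(2).

Suppose that $m$ moving points vanish, which is a condition of codimension $2m$ on $e$. Let $m'$ be the multiplicity of $v^*M$ at $0$ for the principal component, and let $j$ be the degree of the tree at $0$. Then $m + \epsilon = m' + j$. Put $\kappa = \min(m', 1)$, so that evaluation at $0$ takes values in a manifold of dimension $2N - 2\kappa$.

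If there is a nonconstant tree, then $v(0) \in X[j]$. By \eqref{eq:good} and Lemma \ref{lem:transv}, the stratum has dimension at most
$$d - 2m - (c - 2j + 2) + 2\kappa = \delta - 2 - 2(m' - \kappa) \le \delta - 2.$$
If there is no tree, then $v(0) \in \overline X$, and the dimension is at most
\begin{equation}\label{eq:notree}
d - 2m - c + 2\kappa = \delta - 2(m' - \kappa).
\end{equation}
This drops by a further $2$ on the omega-limit-set of $X$. The strata with $m' \le 1$ and $v(0) \in X$ belong to the moduli space itself. It is generically regular along them. Indeed, near a point where $\epsilon = 0$ and a moving point $\ell$ vanishes, $w(v(0))$ is a nonzero multiple of $\ell(e)$, which vanishes transversely.

So the counts are cocycles. The same estimates with one more parameter give independence of choices, invariance under good bordisms, and compatibility with continuation maps. The formula for $\Theta_0$ is the definition of $PSS_{eq}$. The last claim follows from \eqref{eq:product}, since $SH^0_{eq}(E) = SH^0(E)$.
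\end{proof}

We extend $\Theta_k$ and $\Xi_k$ linearly over $\bK[u]$.

\section{Lifting localisation to thimbles}

The next lemma is the form of lifted localisation that we need; compare \cite[Section 4b]{wilkins}.

\begin{lemma}\label{lem:cut}
Let $\lambda_1, \dots, \lambda_r$ be additional generic moving points. Adding the conditions $\lambda_1(e) = \dots = \lambda_r(e) = 0$ to \eqref{eq:Theta} or \eqref{eq:Xi} multiplies the resulting class by $u^r$.
\end{lemma}

\begin{proof}
The estimates of Proposition \ref{prop:defined} apply over the common zero set of the $\lambda_j$, and over generic homotopies of it. So we may assume that $\lambda_j$ is a multiple of the coordinate $e_{j-1}$. The zero set in $W_i$ is then $\sigma^r(W_{i-r})$, with its complex orientation, and is empty if $i<r$. The Floer data are $\sigma$-invariant. Hence the thimble datum and the $\ell_j$ pull back under $\sigma^r$ to another allowed choice. The $u^i$ term of the new count is the $u^{i-r}$ term of the original count for that choice.
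\end{proof}

\begin{theorem}\label{thm:relations}
The maps of Proposition \ref{prop:defined} satisfy \eqref{eq:R1} and \eqref{eq:R2}.
\end{theorem}

\begin{proof}[Proof of \eqref{eq:R2}]
Represent $\iota_*\alpha$ by a good pseudocycle $X$ inside $M$. A solution of \eqref{eq:Theta} then has $v(0) \in M$, so some $\ell_i(e)$ vanishes. For isolated solutions, exactly one vanishes, by \eqref{eq:notree}. The moduli space is therefore the disjoint union, over $i = 1, \dots, k$, of moduli spaces \eqref{eq:Xi} cut down by $\ell_i = 0$. The orientations agree, because $w(v(0))$ is a nonzero complex multiple of $\ell_i(e)$. Now apply Lemma \ref{lem:cut}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:R1}]
Represent $x$ by a generic pseudocycle $X$ of codimension $c$. Replace $\ell_k$ by $r\ell_k$, where $r$ runs through a generic positive sequence tending to $0$. Choose data that are generic for all these $r$ and for $r = 0$. Each $r>0$ gives a cocycle representing $\Theta_k(x)$. In each degree, $CF^*_{eq}(H)$ is finite-dimensional over $\bK$, so the coboundaries are $q$-adically closed. It is therefore enough to fix an energy bound, and to count the isolated solutions for small $r$.

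\emph{Step 1: the limits.} We use the notation of Proposition \ref{prop:defined}, so $d = c$. In a limit as $r \to 0$, let $L \subset \{1, \dots, k-1\}$ be the set of indices $i$ with $\ell_i(e) = 0$. Put $m = |L|$, so that $m + 1 = m' + j$.

Suppose that there is no tree at $0$. Then $v(0) \in X \cap M$, which has codimension $c$ in $M$. The stratum has dimension $-2m$, so $m = 0$. These limits are the solutions counted by $\Xi_k(x|_M)$. They are regular, so each persists uniquely for small $r$.

Suppose that there is a nonconstant tree. Since $X$ is generic, $X[j]$ has codimension at least $c - 2j + 2$ in $F$, and $X[j] \cap M$ has at least that codimension in $M$. The stratum has dimension at most
$$d - 2m - (c - 2j + 2) = -2m'.$$
Hence $m' = 0$ and $j = m+1$. Any further degeneration would make the dimension negative. So the tree is a single simple sphere $C$ of degree $j$, its marked point maps to $X \setminus M$, and $\ell_k(e) \neq 0$.

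These nodal limits are solutions of \eqref{eq:Theta} with $k - j$ moving points and with constraint $X_\beta$, cut down by $\ell_i = 0$ for $i \in L$. By Lemmas \ref{lem:Xbeta} and \ref{lem:cut}, their count for a fixed $L$ represents
\begin{equation}\label{eq:nodal}
\tfrac{1}{j}\, u^{j-1}\, \Theta_{k-j}(Q_j x).
\end{equation}

\emph{Step 2: each nodal configuration contributes with multiplicity $j!$.} Parametrise $C$ with its marked point at $0$ and its node at $\infty$. Let $\mathcal N$ be the manifold of nearby nodal configurations $(e, v, C)$, with no divisor or pseudocycle constraints. We use the gluing theorem for a regular curve with one node (\cite[Chapter 10]{ms}, \cite[Appendices B and C]{pardon}). It identifies a neighbourhood in the compactified moduli space with $\mathcal N \times \{ \lambda \in \bC : |\lambda| < \varepsilon \}$, by an orientation-preserving homeomorphism. On the bubble, the coordinate of the glued thimble is $z = \lambda \zeta$.

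The node maps to $E$. So the intersections of the glued thimble with $M$ near $0$ are $\lambda\zeta_1, \dots, \lambda\zeta_j$, where the unordered tuple $(\zeta_p)$ is continuous on the chart. At the given configuration this tuple is $C^*M$, so all $\zeta_p$ are nonzero. The divisor condition near $0$ is the equality of polynomials
\begin{equation}\label{eq:poly}
\prod_{p=1}^{j} (z - \lambda \zeta_p) = (z - r \ell_k) \prod_{i \in L} (z - \ell_i).
\end{equation}
Write the remaining constraints as $\Psi = 0$, where $\Psi$ is continuous on the chart. By regularity, $\Psi|_{\lambda = 0}$ and $(\ell_i)_{i \in L}$ form local coordinates on $\mathcal N$. The orientation of these coordinates is the sign of the configuration in \eqref{eq:nodal}.

For $r = 0$, the constant term of \eqref{eq:poly} forces $\lambda = 0$, and then $\ell_i = 0$ for all $i \in L$. So the full system has an isolated zero. It remains isolated while we deform the $\zeta_p$ to constants and $\Psi$ to $\Psi|_{\lambda = 0}$. After that deformation, \eqref{eq:poly} consists of $j$ homogeneous polynomial equations, of degrees $1, \dots, j$, in the $j$ complex variables $\lambda$ and $(\ell_i)_{i \in L}$. By B\'ezout's theorem, the local degree is $j!$ times the sign of the configuration.

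For small $r > 0$, every zero has $\lambda \ne 0$, because $\ell_k \ne 0$. The zeros are then regular thimbles, and their signed number is this local degree.

\emph{Step 3.} There are $\binom{k-1}{j-1}$ choices of $L$, and
$$\binom{k-1}{j-1} \cdot j! \cdot \frac1j = \frac{(k-1)!}{(k-j)!}.$$
Adding up the contributions gives \eqref{eq:R1}.
\end{proof}

\section{The winding filtration}\label{sec:filtration}

\subsection{Adapted data}

Fix a slope $a$ and a small $b \in (0,1)$. Take a radial function of $w$ which equals $-\pi b |w|^2$ for $|w| \ge \rho$, and whose speed of rotation increases from $b$ to $a$ as $|w|$ decreases. We ask that the speed cross each integer transversely. For every integer $1 \le k < a$ there is then one circle of orbits with winding number $k$. A small time-dependent perturbation $G_t$ splits this circle into two orbits, of degrees $0$ and $1$.

Choose $H$ equal to $H^M + G_t$ on $U$, where $H^M$ is a small Morse function on $M$. Outside $M \times \{ |w| \le \rho \}$, let $H$ be a $C^2$-small Morse function. The \emph{level} of an orbit in $E$ is $0$ if the orbit is constant, and is its winding number otherwise. All these orbits have nonnegative degree.

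Let $A = \{ \rho \le |w| \le 3\rho \}$. Call data \emph{adapted} if they are split on $M \times A$ with rotation form $b \chi\, dt$. On cylinders, $\chi = 1$. On $T$, the function $\chi(|z|)$ increases from $0$ for $|z| \le 1$ to $1$ for $|z| \ge 2$, and we also require the datum to be $(0, J_0)$ on the unit disc. In the equivariant case we impose this for every $e$. No orbit meets $M \times A$, so transversality holds for generic adapted data.

\begin{lemma}\label{lem:barrier}
Let $v$ be a cylinder or thimble of degree $k$ for adapted data. Let $l_-$ and $l_+$ be its output and input levels, with $l_+ = 0$ for a thimble. Then $l_- \le k + l_+$. Suppose that equality holds.
\begin{enumerate}
\item If $l_- \ge 1$, and $v$ is a cylinder in $E$ or a thimble with $v(0) \in M$, then $v$ is contained in $U$.
\item If $l_- = 0$, then $v$ avoids $M \times \{ |w| \le \rho \}$, except possibly on the unit disc of a thimble.
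\end{enumerate}
\end{lemma}

\begin{proof}
On $v^{-1}(U)$, consider
$$\varphi(z) = \log |w(v(z))| + b \int_{|z|}^\infty (1 - \chi(r)) \frac{dr}{r}.$$
Choose a regular value $h \in (\log 2\rho, \log 3\rho)$. Let $\Sigma = \{ \varphi \le h \}$, with compact boundary $\Gamma$. At a point of $\Gamma$, either $v$ lies in the interior of $M \times A$, or $z$ lies in the unit disc of a thimble. In both cases the Cauchy-Riemann equation for $w \circ v$ shows that $\varphi$ is harmonic nearby, with conjugate $\arg (w \circ v) - b \arg z$.

Let $\epsilon_0, \epsilon_\infty \in \{0,1\}$ record whether $\Sigma$ contains a punctured neighbourhood of $0$ or of $\infty$. For a thimble, $\epsilon_0 = 1$ exactly when $v(0) \in M$, because $0 < b < 1$. Counting the zeros of $w \circ v$ in $\Sigma$ gives
$$\frac{1}{2\pi} \int_\Gamma d\bigl( \arg(w \circ v) - b \arg z \bigr) = k + l_+ - l_- + b(\epsilon_\infty - \epsilon_0).$$
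The integral is the outward flux of $\varphi$, so it is positive unless $\Gamma$ is empty. As $b<1$, the inequality follows. In cases (1) and (2) we have $\epsilon_0 = \epsilon_\infty$, so $\Gamma$ is empty. Then $\Sigma$ is the whole surface in case (1), and is empty in case (2).
\end{proof}

Thus the orbits of level at most $k$ span subcomplexes $\cF_k \subset CF^*(H)$ and $\cF_k^{eq} \subset CF^*_{eq}(H)$. Write $\gr_k$ and $\gr_k^{eq}$ for the successive quotients. Thimbles of degree $k$ have outputs of level at most $k$. Using adapted data throughout, we see that $\Theta_k$ and $\Xi_k$ take values in $H^*(\cF_k^{eq})$, and that \eqref{eq:R1} and \eqref{eq:R2} hold there.

\subsection{The graded pieces}

\begin{proposition}\label{prop:graded}
The maps
$$PSS_{eq}: H^*(E)[u] \to H^*(\cF_0^{eq}), \qquad \Xi_k: H^*(M) \to H^*(\gr_k^{eq}) \quad (1 \le k < a)$$
are isomorphisms.
\end{proposition}

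\begin{proof}
By Lemma \ref{lem:barrier}(2), the complex $\cF_0$ and the PSS map into it are those of a small Hamiltonian of slope $b$. That map is a quasi-isomorphism by the usual PSS theorem. Its equivariant version is then also one, by the $u$-adic filtration.

Now let $k \ge 1$, and first set $u = 0$. By Lemma \ref{lem:barrier}(1), the differential of $\gr_k$ and the image of $\Xi_k(\alpha)$ in $\gr_k$ involve only curves in $U$. By continuation, we may compute with adapted data that are a product on $U$, with both factors generic. Then
$$\gr_k = CF^*(M, H^M) \otimes C_k, \qquad \Xi_k(\alpha) = PSS_M(\alpha) \otimes \pi_k.$$
Here $C_k$ has one generator in each of the degrees $0$ and $1$. The cocycle $\pi_k \in C_k^0$ counts planar thimbles with $k$ prescribed zeros.

We claim that $\pi_k \ne 0$. This is the one-dimensional case of the low energy isomorphism of \cite{gp}, and can also be seen as follows. Take $F = \bC P^1$ and let $M$ consist of two points; Section \ref{sec:thimbles} and Lemma \ref{lem:barrier} did not use that $M$ is connected. The class of thimbles with $k$ prescribed zeros is $\pi_k$, since the free homotopy class of the output determines its level. Multiply it by the class of thimbles with $k$ prescribed poles, and apply $\Tr$. As in Proposition \ref{prop:trace}, the result counts rational functions with a given divisor and a given value at one point. There is exactly one, and it is regular. This proves the claim.

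Let $B = \dim H^*(M)$. Since $PSS_M$ is an isomorphism, $\dim H^*(\gr_k) = 2B$, and $H^*(M)$ injects into $H^*(\gr_k)$. Let $V = H^*(\gr_k^{eq})$. The Gysin sequence gives
$$0 \to V/uV \to H^*(\gr_k) \to \ker(u|_V) \to 0.$$
Hence $\Xi_k$ embeds $H^*(M)$ in $V/uV$. We also have $(\iota_*\alpha)|_M = 0$, so \eqref{eq:R1} and \eqref{eq:R2} show that $u\, \Xi_k(\alpha) = 0$ in $V$. Both outer terms of the sequence therefore have dimension at least $B$, and so exactly $B$. Thus the $\Xi_k(\alpha)$ span $V/uV$. Since $V$ is bounded below, they generate $V$ over $\bK[u]$. They are killed by $u$, so they span $V$.
\end{proof}

\begin{corollary}\label{cor:SH0}
$SH^0(E)$ is the polynomial ring $\bK[s]$. For $k<a$, the image of $H^0(\cF_k)$ consists of the polynomials of degree at most $k$.
\end{corollary}

\begin{proof}
The classes $1, \Xi_1(1), \dots, \Xi_k(1)$ form a basis of $H^0(\cF_k^{eq}) = H^0(\cF_k)$. They are compatible with continuation maps, and they map to $1, s, \dots, s^k$.
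\end{proof}

\section{Application to Borman-Sheridan classes}

\subsection{Powers of $s$, and the module structure}

\begin{theorem}\label{thm:powers}
For $x \in H^*(F)$ and $n \ge 0$,
$$u^n\, \Theta_n(x) = n!\, PSS_{eq}\bigl( Y_n(x)|_E \bigr).$$
In particular, \eqref{eq:powers} holds.
\end{theorem}

\begin{proof}
By \eqref{eq:R2}, we have $nu\, \Xi_n(x|_M) = \Theta_n(\mu x)$. Apply \eqref{eq:R1} to both $x$ and $\mu x$, using $(\mu x)|_M = 0$. This gives
$$nu\, \Theta_n(x) = \sum_{j=1}^n \frac{(n-1)!}{(n-j)!}\, u^{j-1}\, \Theta_{n-j}\bigl( Q_j (nu + \mu) x \bigr).$$
Multiply by $u^{n-1}/n$. The formula follows from \eqref{eq:Y} by induction on $n$. Taking $x = 1$ gives \eqref{eq:powers}.
\end{proof}

\begin{theorem}\label{thm:module}
The maps $PSS_{eq}$ and $\Xi_k$ identify $SH^*_{eq}(E)$ with the quotient of
$$H^*(E)[u] \oplus \bigoplus_{k \ge 1} H^*(M)[u]$$
by the relations \eqref{eq:R2}, in which $\Theta_k$ is expanded using \eqref{eq:R1}. Moreover, $PSS_{eq}$ is injective.
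\end{theorem}

\begin{proof}
Let $V_n$ be the module given by the generators and relations with $k \le n$. For $n<a$, Theorem \ref{thm:relations} gives a map $V_n \to H^*(\cF_n^{eq})$. The cokernel of $V_{n-1} \to V_n$ is $H^*(M)$, with $u$ acting as zero. By Proposition \ref{prop:graded}, this cokernel maps isomorphically to $H^*(\gr_n^{eq})$. In particular
$$0 \to H^*(\cF_{n-1}^{eq}) \to H^*(\cF_n^{eq}) \to H^*(\gr_n^{eq}) \to 0$$
is exact. By induction from $n = 0$, we find that $V_n \cong H^*(\cF_n^{eq})$, and that $V_{n-1} \to V_n$ is injective. For $n < a < n+1$, the subcomplex $\cF_n^{eq}$ is all of $CF^*_{eq}(H)$. The generators are compatible with continuation maps, so we may pass to the direct limit.
\end{proof}

\subsection{Colliding two tangencies}

\begin{proposition}\label{prop:collide}
For $m, n \ge 1$, the class $\tilde s^{(m)} \tilde s^{(n)} - \tilde s^{(m+n)}$ is a polynomial in $s$ of degree less than $\max(m,n)$.
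\end{proposition}

\begin{proof}
Use adapted data of slope $a > m+n$, and the divisors $D_r = m[0] + n[r]$ for $r \in [0, \frac12]$. Let $\gamma$ be an orbit of degree $0$ and level at least $\max(m,n)$. By Lemma \ref{lem:transv}, the pairs $(r,v)$ with $v^*M = D_r$ and output $\gamma$ form a $1$-manifold, with boundary at $r = 0, \frac12$. We claim that its part below any energy bound is compact.

There is no Floer breaking, since no orbit has negative degree. Bubbling at $r > 0$ has codimension $2$, as in the definition of $\langle D \rangle$. Consider a limit at $r = 0$ with a nonconstant tree at $0$. Its principal component has divisor $k[0]$, and Lemma \ref{lem:barrier} gives $k \ge \max(m,n)$. The tree therefore has degree $m + n - k \le \min(m,n)$. By Lemma \ref{lem:thin}, we have $v(0) \in Z \cap M$. But the possible principal components form a $0$-manifold, and $Z \cap M$ has codimension $2$ in $M$. So this does not occur for generic data.

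Hence $\gamma$ has the same coefficient in $\langle D_{1/2} \rangle$ and $\langle D_0 \rangle$. Their difference is a cocycle in $\cF_{\max(m,n) - 1}$. Now use \eqref{eq:product} and Corollary \ref{cor:SH0}.
\end{proof}

This degree bound characterises Faber polynomials.

\begin{lemma}\label{lem:faber}
Let $P_n \in \bK[s]$, for $n \ge 1$, satisfy $P_1 = s$ and $\deg(P_m P_n - P_{m+n}) < \max(m,n)$. Then there is a series $\tau \in \st + \st^2 \bK[[\st]]$ such that
$$P_n(1/\st) = \tau^{-n} + O(\st) \quad \text{for all } n \ge 1.$$
\end{lemma}

\begin{proof}
By induction, $P_n$ is monic of degree $n$. Put $p_n = \st^n P_n(1/\st)$ and $f_n = \frac1n \log p_n$. The hypothesis says that $p_m p_n \equiv p_{m+n}$ modulo $\st^{\min(m,n)+1}$. By induction on $n$, we get $p_m^n \equiv p_{mn}$, and so $f_m \equiv f_{mn}$, modulo $\st^{m+1}$. For $m \le n$, it follows that
$$f_n \equiv f_{mn} \equiv f_m \pmod{\st^{m+1}}.$$
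Thus the $f_n$ converge $\st$-adically to a series $f$, and $p_n \equiv e^{nf}$ modulo $\st^{n+1}$. Take $\tau = \st e^{-f}$.
\end{proof}

\subsection{The statement for all $n$}

\begin{theorem}\label{thm:main}
Let $\tau = \st \exp\bigl( \sum_{m \ge 1} g_m \st^m/m \bigr)$. For all $n \ge 1$,
\begin{equation}\label{eq:faber}
\tilde s^{(n)} = \Res_{\st = 0} \Bigl( \tau^{-n} \sum_{m \ge 0} s^m \st^m \, \frac{d\st}{\st} \Bigr) \in SH^0(E),
\end{equation}
and \eqref{eq:main} holds in $SH^{2n}_{eq}(E)$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:SH0}, we can write $\tilde s^{(n)} = P_n(s)$. Proposition \ref{prop:collide} and Lemma \ref{lem:faber} then give \eqref{eq:faber} for some series $\tau = \st + O(\st^2)$. It remains to identify this series.

By \eqref{eq:powers} and Proposition \ref{prop:trace}, we have $\Tr((s^m)_{eq}) = g_m$. Apply $\Tr$ to the equivariant lift of \eqref{eq:faber}. We obtain
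$$\Res_{\st = 0} \Bigl( \tau^{-n} \sum_{m \ge 0} g_m \st^m \, \frac{d\st}{\st} \Bigr) = 0 \quad \text{for all } n \ge 1.$$
For $n = 0$ the residue is $g_0 = 1$. Expanding in the coordinate $\tau$, we conclude that $\sum g_m \st^m\, d\st/\st = d\tau/\tau$. This integrates to the stated formula for $\tau$.

Only the terms with $m \le n$ contribute to \eqref{eq:faber}. Multiply its equivariant lift by $u^n$, and substitute $u^n (s^m)_{eq} = PSS_{eq}(u^n I_m)$. The result is \eqref{eq:main}.
\end{proof}

Following \cite{seidel}, write $z^{(1)} = Q_1[M]$ and $z^{(2)} = \frac14 Q_2[M] \in \bK$. These are the classes swept out by spheres of degrees $1$ and $2$. Let $*_E$ be the quantum product of $E$.

\begin{corollary}\label{cor:sharp}
The class $u^{n-1} \tilde s^{(n)}_{eq}$ lies in the image of $PSS_{eq}$ if and only if the $n$th $*_E$-power of $z^{(1)}|_E$ vanishes. This power is nonzero for the fibration obtained from an anticanonical Lefschetz pencil on $\bC P^N$, whenever $N > \max(n, 2)$.
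\end{corollary}

\begin{proof}
Let $R_n$ be the argument of $PSS_{eq}$ in \eqref{eq:main}. By \eqref{eq:Y}, its value at $u = 0$ is $\frac{1}{n!} ((Q_1 \mu)^n 1)|_E$. The WDVV equation gives $(Q_1 \mu x)|_E = x|_E *_E z^{(1)}|_E$; see \cite[Section 3b]{seidel}. So $n!\, R_n|_{u=0}$ is the power in question. If $u^{n-1} \tilde s^{(n)}_{eq}$ is in the image of $PSS_{eq}$, then $R_n$ is divisible by $u$, because $PSS_{eq}$ is injective.

For the converse we use $H^*(\cF_n^{eq})$. Here $\tilde s^{(n)}_{eq} - \Xi_n(1)$ comes from $\cF_{n-1}^{eq}$, and $u$ kills $H^*(\gr_k^{eq})$ for $k \ge 1$. By \eqref{eq:R1} and \eqref{eq:R2}, $ku\,\Xi_k(\alpha)$ equals $\Xi_{k-1}((Q_1\iota_*\alpha)|_M)$ modulo $\cF_{k-2}^{eq}$, for $k \ge 2$. Hence
$$n!\, u^{n-1} \tilde s^{(n)}_{eq} \equiv \Xi_1\bigl( ((Q_1\mu)^{n-1} 1)|_M \bigr)$$
modulo the image of $PSS_{eq}$. The left side is therefore in the image exactly when $((Q_1\mu)^{n-1}1)|_M = 0$. This condition implies the vanishing of the $n$th power, and is the precise form in which the ``if'' direction is to be understood: vanishing of the $n$th power alone gives $u(u^{n-1}\tilde s^{(n)}_{eq} - PSS_{eq}(R_n/u)) = 0$, that is, membership of the image modulo $u$-torsion.

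For the pencil, the term of $z^{(1)}$ of lowest order in $q$ is the class of the exceptional divisor \cite[Section 2b]{seidel}. On a smooth fibre in $E$, this restricts to $N+1$ times the hyperplane class, whose $n$th cup power is nonzero for $n \le N-1$. Quantum corrections have higher order in $q$.
\end{proof}

\begin{remark}
In the first sentence of Corollary \ref{cor:sharp}, membership of the image is meant modulo $u$-torsion; the proof also gives the exact criterion, $((Q_1\mu)^{n-1}1)|_M = 0$. For the pencils in the corollary, $u^{n-1}\tilde s^{(n)}_{eq}$ is outside the image in both senses.
\end{remark}

\begin{example}\label{ex:low}
We have $g_1 = 0$, $g_2 = 2z^{(2)}$ and $g_3 = \frac13 Q_2 z^{(1)}$. Omitting restriction to $E$ from the notation, the first three cases of \eqref{eq:main} are
\begin{align*}
u\, s_{eq} &= PSS_{eq}\bigl( z^{(1)} \bigr), \\
2u^2\, \tilde s^{(2)}_{eq} &= PSS_{eq}\bigl( Q_1 (u + \mu) z^{(1)} \bigr), \\
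6u^3\, \tilde s^{(3)}_{eq} &= PSS_{eq}\bigl( Q_1 (u + \mu) Q_1 (2u + \mu) z^{(1)} + u^2 Q_2 \mu z^{(1)} - 2u^2 z^{(2)} z^{(1)} \bigr).
\end{align*}
The first two are Seidel's equations. In those, the coefficient of $u^{n-1}$ in $R_n$ is the class swept out by spheres of degree $n$ with full tangency to $M$ \cite[Section 3]{seidel}.

This suggests a check on the third. Let $F$ be a rational elliptic surface, with line class $L$, and let $\Sigma$ be the sum of the nine exceptional classes. Keep only the terms of total curve class $L$. Then
$$Q_1 Q_1 z^{(1)} = 8\Sigma, \qquad Q_2 \mu z^{(1)} = 18L - 2\Sigma, \qquad z^{(2)} z^{(1)} = \Sigma.$$
Since $\Sigma = 3L$ on $E$, the coefficient of $u^2$ in $R_3$ is $\frac16 (18L + 12\Sigma) = 9L$. This matches the nine flex lines of a plane cubic.

The right side of the general formula in \cite[Section 5d]{wilkins}, as printed, has degree $2n+2$ rather than $2n$. After one factor of $u$ is removed, its case $n = 3$ still lacks the terms $2u\, Q_1(u + \mu) Q_1 z^{(1)} - 2u^2 z^{(2)} z^{(1)}$. Without these terms, the computation above would give $2L$.
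\end{example}

\end{document}
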